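\documentclass[11pt,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Causality Sum Rules for Null Tests with $D\to\pi\ell\ell$ and $D_s\to K\ell\ell$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Null tests in rare charm decays can signal new physics, but their size depends on the phase of a long-distance amplitude. Converting them into Wilson coefficients has so far required a model or a calculation of this amplitude. We show that analyticity removes this requirement. The integrated square of each null test that is linear in new physics obeys a sum rule which holds for any strong phase. The sum rules bound the CP-violating vector coupling, the electron--muon difference in $C_9$, and the real and imaginary parts of $C_S$ and $C_T$ from above and below. The long-distance input consists of the measured spectrum and an upper bound on the amplitude on a complex contour. For $D^+\to\pi^+\mu^+\mu^-$ amplitudes of the expected size, and ideal resolution, the long-distance uncertainty is below $5\%$. Two-sided bounds persist if the contour bound is relaxed fifteenfold. We also derive a guaranteed significance for CP violation, and work out the effect of finite resolution.
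\end{abstract}

\maketitle

\section{Introduction}

Semileptonic $|\Delta c|=|\Delta u|=1$ decays are dominated by light resonances \cite{Burdman,deBoer}, and searches for new physics (NP) rely on observables that vanish in the Standard Model (SM). Bause, Golz, Hiller and Tayduganov \cite{BGHT} worked out these null tests for $D\to\pi\ell\ell$ and $D_s\to K\ell\ell$ decays and found much room for NP. Their predictions use Breit--Wigner amplitudes whose strong phases are varied. This shows how large a signal can be. It does not say, independently of the model, which coupling a signal corresponds to, or which couplings a null result excludes.

The same limitation affects other analyses. Fajfer and Ko\v{s}nik \cite{FK} proposed two binned CP-asymmetries around the $\phi$ which, for a Breit--Wigner amplitude, cover complementary values of the strong phase; see \cite{BFKS} for $B$-decays. The global fit \cite{GHS} uses Breit--Wigner amplitudes too, and its authors point out that hadronic backgrounds affect the limits drawn from null tests. Refs.~\cite{BBM,BKM} improve the amplitude with dispersion relations, modelled spectral functions and QCD calculations. Closest to our approach is J\"uttner's proposal \cite{Juttner} to smear interference terms with a Poisson kernel. It avoids a resonance model, but needs the smeared amplitude from lattice QCD.

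Here we show that the amplitude need not be known. By causality its real and imaginary parts have nearly the same mean square over any window that contains a pronounced peak, and the sum of the two is the measured rate. The mean square of a null test is therefore fixed by the rate and the NP coupling. Our main results are the sum rule \eqref{eq:SR}, the two-sided bound \eqref{eq:main}, its nearly optimal weighted version \eqref{eq:weighted}, and the guaranteed significance \eqref{eq:Z}. The tools are classical: contour integration as in finite-energy sum rules \cite{DHS}, and outer functions \cite{Duren} as in form factor bounds \cite{BGL}. To our knowledge, the resulting determination of Wilson coefficients is new.

In Sec.~\ref{sec:SM} we give the decay distribution and state our assumption on the long-distance amplitude. The sum rules are derived and applied in Sec.~\ref{sec:BSM}, and NP models are discussed in Sec.~\ref{sec:models}. We conclude in Sec.~\ref{sec:concl}. App.~\ref{app:an} concerns analyticity, App.~\ref{app:K} contains the proof of the weighted sum rule, and App.~\ref{app:num} gives the formulas behind the numerical results.

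\section{Standard Model predictions}\label{sec:SM}

In Sec.~\ref{sec:eft} we write the $D\to P\ell^+\ell^-$ distribution, $P=\pi,K$, in a form that isolates the long-distance amplitude. The properties of the latter are specified in Sec.~\ref{sec:res}.

\subsection{Effective theory and angular distribution}\label{sec:eft}

We use the conventions of \cite{BGHT}, $\mathcal H_{\rm eff}\supset-\frac{4G_F}{\sqrt2}\frac{\alpha_e}{4\pi}\sum_iC_iO_i$, with
\begin{equation}
\begin{aligned}
O_7&=\frac{m_c}{e}(\bar u_L\sigma_{\mu\nu}c_R)F^{\mu\nu}, &
O_{9(10)}&=(\bar u_L\gamma_\mu c_L)(\bar\ell\gamma^\mu(\gamma_5)\ell),\\
O_{S(P)}&=(\bar u_Lc_R)(\bar\ell(\gamma_5)\ell), &
O_{T(T5)}&=\tfrac12(\bar u\sigma_{\mu\nu}c)(\bar\ell\sigma^{\mu\nu}(\gamma_5)\ell).
\end{aligned}
\end{equation}
Except for the tensors, $C_i$ stands for the sum of a coefficient and its chirality-flipped partner $C_i'$. Let $s=q^2$ be the dilepton mass squared, $r=2m_\ell/\sqrt s$, $\beta=\sqrt{1-r^2}$, and $\lambda=\lambda(m_D^2,m_P^2,s)$ the K\"all\'en function. The form factors $f_{+,0,T}$ enter through
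\begin{equation}
\gamma=\frac{2m_c}{m_D+m_P}\frac{f_T}{f_+},\qquad
h_S=\frac{\sqrt s\,(m_D^2-m_P^2)}{m_c\sqrt\lambda}\frac{f_0}{f_+},\qquad
h_T=\frac{2\sqrt s}{m_D+m_P}\frac{f_T}{f_+}.
\end{equation}
The whole SM one-photon amplitude is denoted by $C_9^R(s)$. It appears only in
\begin{equation}
V=C_9^R+C_9+\gamma\,C_7 .
\end{equation}
With $\theta$ the lepton angle, the distribution \cite{BHP,BGHT} reads
\begin{equation}
\frac{\dd^2\Gamma}{\dd s\,\dd\cos\theta}=\frac{G_F^2\alpha_e^2\,\beta\lambda^{3/2}f_+^2}{2048\pi^5m_D^3}\,\bigl(a+b\cos\theta+c\cos^2\theta\bigr),
\end{equation}
where
\begin{equation}\label{eq:hel}
\begin{split}
a+b\cos\theta+c\cos^2\theta={}&\bigl|\beta h_SC_S+(rV+h_TC_T)\cos\theta\bigr|^2+\bigl|h_S\tilde C_P+\beta h_TC_{T5}\cos\theta\bigr|^2\\
&+\bigl(|V+rh_TC_T|^2+\beta^2|C_{10}|^2\bigr)\sin^2\theta
\end{split}
\end{equation}
and $\tilde C_P=C_P+2m_\ell m_cC_{10}/s$. Expanding the squares reproduces $\dd\Gamma/\dd q^2$, the forward-backward asymmetry $A_{\rm FB}$ and the flat term $F_H$ of \cite{BGHT}.

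We trade $a,b,c$ for three combinations, which follow from Eq.~\eqref{eq:hel} for any lepton mass:
\begin{equation}\label{eq:J}
\begin{aligned}
J_V&\equiv-c/\beta^2=|V|^2+Q_V,\\
J_S&\equiv b/(r\beta h_S)=2\re(C_S^*V)+Q_S,\\
J_T&\equiv(\beta^2a+c)/(r\beta^2h_T)=2\re(C_T^*V)+Q_T .
\end{aligned}
\end{equation}
The remainders are quadratic in NP, CP-even, and independent of $C_9^R$:
\begin{equation}
\begin{aligned}
Q_V&=|C_{10}|^2-h_T^2\bigl(|C_T|^2+|C_{T5}|^2\bigr),\qquad
Q_S=\frac{2h_T}{r}\re\bigl(C_SC_T^*+\tilde C_PC_{T5}^*\bigr),\\
Q_T&=\frac{h_S^2\bigl(\beta^2|C_S|^2+|\tilde C_P|^2\bigr)+h_T^2\bigl((1+r^2)|C_T|^2+|C_{T5}|^2\bigr)-r^2|C_{10}|^2}{rh_T}.
\end{aligned}
\end{equation}
In the SM $J_S=J_T=0$. We work at leading order in QED. The pseudoscalar resonances do not contribute to $J_V$, and for $J_{S,T}$ they can be excluded by the choice of window.

\subsection{Resonance contributions}\label{sec:res}

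We neglect CP violation in $C_9^R$ and return to it in Sec.~\ref{sec:CP}. Barred quantities refer to the CP-conjugate decay, with $\theta$ defined by the conjugate lepton, and are obtained by $C_i\to C_i^*$ at fixed $C_9^R$. Then
\begin{equation}
V=W+i\kappa,\quad \bar V=W-i\kappa,\qquad
W=C_9^R+\re C_9+\gamma\re C_7,\quad \kappa=\im C_9+\gamma\im C_7 .
\end{equation}
Choose a window $I=[s_0-L,\,s_0+L]$ in the physical region. Let $\Omega$ be the half-disc above it in the complex $s$-plane, and $\mathcal C$ its semicircular boundary, oriented counterclockwise. The sum rules rest on one assumption:
\begin{quote}
(A) $W(s)$ is analytic and bounded in $\Omega$, and $|W|\le M$ on $\mathcal C$.
\end{quote}
Analyticity above the real axis expresses causality, see App.~\ref{app:an}. It allows for any number of resonances and thresholds, with arbitrary complex couplings. The constant $M$ is an input, and we show below how the results depend on it.

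\section{Beyond the Standard Model}\label{sec:BSM}

The null tests are brought to a common form in Sec.~\ref{sec:null}. We derive the sum rules in Sec.~\ref{sec:SR} and evaluate their accuracy in Sec.~\ref{sec:acc}. The CP-asymmetry is discussed in Sec.~\ref{sec:CP}, lepton universality and angular observables in Sec.~\ref{sec:even}, and the mass resolution in Sec.~\ref{sec:resol}.

\subsection{Null test observables}\label{sec:null}

Eq.~\eqref{eq:J} gives three CP-odd null tests. With $X=S,T$,
\begin{equation}\label{eq:odd}
N_{\rm CP}\equiv\tfrac14(J_V-\bar J_V)=\kappa\,\im W,\qquad
N_X^-\equiv\tfrac14(J_X-\bar J_X)=\im C_X\,\im W .
\end{equation}
These relations hold for all values of the other coefficients. There are also three CP-even null tests,
\begin{equation}\label{eq:even}
\begin{aligned}
N_X^+&\equiv\tfrac14(J_X+\bar J_X)=\re C_X\,\re W+q_X,\\
N_U&\equiv\tfrac14\bigl[(J_V+\bar J_V)^\mu-(J_V+\bar J_V)^e\bigr]=\Delta_9\,\re W+q_U ,
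\end{aligned}
\end{equation}
where $\Delta_9=\re(C_9^\mu-C_9^e)$ and $W$ refers to the muon mode. The offsets
\begin{equation}
q_X=\kappa\im C_X+\tfrac12Q_X,\qquad
q_U=\tfrac12\bigl[(\kappa^2+Q_V)^\mu-(\kappa^2+Q_V)^e-\Delta_9^2\bigr]
\end{equation}
contain no long-distance quantity.

Let $n_i$ denote a null test minus its offset, if it has one. Then $n_i=x_i\im W$ for the CP-odd tests and $n_i=x_i\re W$ for the CP-even ones, with
\begin{equation}\label{eq:x}
x_i=\kappa,\ \im C_S,\ \im C_T\quad\text{(odd)},\qquad
x_i=\Delta_9,\ \re C_S,\ \re C_T\quad\text{(even)} .
\end{equation}
We first take $\kappa$ to be constant, which is exact for $\im C_7=0$. The CP-averaged spectrum provides
\begin{equation}\label{eq:S}
\cS\equiv\int_I|W|^2\dd s=\int_I\Bigl[\tfrac12(J_V+\bar J_V)-\kappa^2-Q_V\Bigr]\dd s .
\end{equation}
For any set of Wilson coefficients under test, $n_i$ and $\cS$ are thus given by data and local form factors.

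\subsection{Sum rules}\label{sec:SR}

The obstacle to reading off $x_i$ is that the spectrum fixes $|W|$, but not how it is shared between $\re W$ and $\im W$. However,
\begin{equation}
(\im W)^2=\tfrac12\bigl(|W|^2-\re W^2\bigr),\qquad(\re W)^2=\tfrac12\bigl(|W|^2+\re W^2\bigr),
\end{equation}
and $W^2$ is analytic. By Cauchy's theorem its integral over $I$ can be moved to the semicircle, away from the resonances. For two tests $i,j$ of the same CP-parity we obtain
\begin{equation}\label{eq:SR}
\int_In_in_j\,\dd s=\frac{x_ix_j}{2}\,(\cS\mp\Theta),\qquad
\Theta=-\re\int_{\mathcal C}W^2\dd s,\qquad|\Theta|\le\pi LM^2 ,
\end{equation}
with the upper sign for the CP-odd tests. Define
\begin{equation}
\hat x_i^2=\frac2{\cS}\int_In_i^2\,\dd s,\qquad\eta=\frac{\pi LM^2}{\cS} .
\end{equation}
If $\eta<1$, then for every amplitude obeying (A)
\begin{equation}\label{eq:main}
\boxed{\ \frac{\hat x_i}{\sqrt{1+\eta}}\le|x_i|\le\frac{\hat x_i}{\sqrt{1-\eta}}\ }
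\end{equation}
The lower bound holds for any $\eta$. The upper bound is what turns a null result into a limit: a peak in the spectrum cannot come from an amplitude with a constant phase, so NP cannot avoid interfering with it. The terms with $i\neq j$ give the ratios $x_j/x_i=\int_In_in_j\,\dd s/\int_In_i^2\,\dd s$ exactly. One overall sign in each CP class remains open.

The dependence on $M$ can be weakened by weighting the data. For $0<y<L$ and $u=s-s_0$ let
\begin{equation}\label{eq:K}
K(u)=\frac y\pi\left[\frac1{u^2+y^2}-\frac{L^2}{L^4+u^2y^2}\right],\qquad
\epsilon=1-\int_IK\,\dd s=\frac4\pi\arctan\frac yL .
\end{equation}
We show in App.~\ref{app:K} that Eq.~\eqref{eq:main} remains valid if $\dd s$ is replaced by $K\dd s$ in $\cS$ and $\hat x_i$, and $\eta$ by
\begin{equation}\label{eq:weighted}
\eta_K=\frac{G+\epsilon M^2}{\cS_K},\qquad
\cS_K=\int_IK|W|^2\dd s,\qquad
G=M^{2\epsilon}\exp\int_IK\ln|W|^2\,\dd s .
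\end{equation}
For small $\epsilon$ this is the ratio of the geometric to the arithmetic mean of the spectrum. It is computed from data and is small for a narrow peak.

The bound \eqref{eq:weighted} is nearly optimal. For any given spectrum there are amplitudes obeying (A) for which $\hat x_i^2/x_i^2-1$ takes every value of modulus up to $(G-\epsilon M^2)/\cS_K$. No argument based on the spectrum and (A) can therefore lower $\eta_K$ by more than $2\epsilon M^2/\cS_K$.

\subsection{Size of the long-distance uncertainty}\label{sec:acc}

In an analysis $\eta$ follows from the data and $M$. To see what to expect we take $s_0=m_\phi^2$ and consider all spectra that satisfy
\begin{equation}\label{eq:class}
\Bigl|\,|W|-\frac{a_\phi}{|u+ig|}\Bigr|\le B\quad\text{on }I,\qquad g=m_\phi\Gamma_\phi=4.332\times10^{-3}\,\text{GeV}^2 .
\end{equation}
This restricts the modulus of $W$ only. We use the central values of $a_\phi$ from \cite{BGHT}. Tab.~\ref{tab:eta} gives bounds that hold for the whole class \eqref{eq:class}.

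\begin{table}[h]
\centering
\caption{Lower bounds on $\cS$, upper bounds on $\eta$, and the resulting range of $|x_i|/\hat x_i$, rounded outwards. Rows with an entry for $y$ refer to $\cS_K$ and $\eta_K$. The quantities $a_\phi$, $L$, $y$ and $\cS$ are in GeV$^2$, and $\cS_K$ is dimensionless. Form factor uncertainties and resolution are not included.}
\label{tab:eta}
\begin{tabular}{l||c|c|c|c|c||c|c|c}
&$a_\phi$&$L$&$B$&$M$&$y$&$\cS_{(K)}$&$\eta_{(K)}$&$|x_i|/\hat x_i$\\\hline
$D^+\to\pi^+$&0.23&0.25&1&1.92&--&33.5&0.09&$0.95\ldots1.05$\\
&0.23&0.10&2&4.3&--&30.2&0.20&$0.91\ldots1.12$\\
&0.23&0.25&1&10&0.02&464&0.46&$0.82\ldots1.37$\\
&0.23&0.25&1&30&0.01&800&0.63&$0.78\ldots1.65$\\\hline
$D^0\to\pi^0$&0.25&0.10&2&4.5&--&36.4&0.18&$0.92\ldots1.11$\\
$D_s\to K$&0.07&0.06&1&2.17&--&2.45&0.37&$0.85\ldots1.26$
\end{tabular}
\end{table}

The unweighted rows use $M=a_\phi/L+B$. Each of them contains the $\rho,\omega,\phi$ model of \cite{BGHT}, at central couplings, for all values of its strong phases. The first row also admits $|\re(C_9+\gamma C_7)|\le0.28$, and the second admits values up to $1.6$, beyond the present limit. We learn that the sum rule fixes the coefficients in $D^+\to\pi^+\ell^+\ell^-$ decays to $5\%$ for amplitudes of the expected size. Even with $M=30$, more than fifteen times the expectation, $|x_i|$ is at most $1.65\,\hat x_i$. The NP terms in Eq.~\eqref{eq:S} are small: in the first row $|\kappa^2+Q_V|\le1$ changes $\hat x_i$ by less than $1\%$.

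\subsection{CP--asymmetry}\label{sec:CP}

The contrast with the bin-integrated asymmetry is already visible for a single pole, $W=a_\phi e^{i\delta_\phi}/(u+ig)$:
\begin{equation}
\int_IN_{\rm CP}\,\dd s=-2\kappa a_\phi\cos\delta_\phi\arctan\frac Lg,\qquad
\int_IN_{\rm CP}^2\,\dd s=\frac{\kappa^2}2\Bigl(\cS+\frac{2La_\phi^2}{L^2+g^2}\cos2\delta_\phi\Bigr).
\end{equation}
The first integral vanishes at $\delta_\phi=\pm\pi/2$. The second varies by $\pm1.1\%$ for $L=0.25\,\text{GeV}^2$. The complementarity of the two bins found in \cite{FK} is a special case of Eq.~\eqref{eq:SR}.

For $\im C_7\neq0$ we apply the same argument to the analytic function $\kappa(s)W(s)$ and find
\begin{equation}
\Bigl|\,2\int_IN_{\rm CP}^2\,\dd s-\int_I\kappa^2|W|^2\dd s\Bigr|\le\pi LM^2\max_{\mathcal C}|\kappa|^2 .
\end{equation}
Since $\gamma\approx1$ varies slowly \cite{BGHT}, this measures $|\kappa(m_\phi^2)|$, unless the two terms in $\kappa$ nearly cancel there.

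The sum rule also guarantees a statistical sensitivity. Consider NP in $C_{7,9,10}$ with constant $\kappa$. Let $\rho_\pm(s)$ be the expected event densities for the two charges, including any CP-symmetric background, and $\rho=\rho_++\rho_-$. Then $\rho_+-\rho_-=4\nu\kappa\im W$, where $\nu(s)$ is the product of exposure, efficiency and phase space. The expected likelihood-ratio significance $Z$ \cite{Cowan} against the best CP-symmetric hypothesis, which is $\rho/2$ for both charges, obeys
\begin{equation}
Z^2\ge2\int_I\sum_\pm\rho_\pm\ln\frac{2\rho_\pm}{\rho}\,\dd s\ \ge\int_I\frac{(\rho_+-\rho_-)^2}{\rho}\,\dd s\ \ge\ \frac{8(1-\eta)\,\kappa^2\cS}{\max_I(\rho/\nu^2)} .
\end{equation}
The second step uses $(1+A)\ln(1+A)+(1-A)\ln(1-A)\ge A^2$ for $|A|\le1$, and the third uses Eq.~\eqref{eq:SR}. The maximum lies on the $\phi$ peak, so only the background directly under the peak matters. We neglect it and write $N=2\nu(m_\phi^2)\cS$, which is approximately the number of events in the peak. This gives
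\begin{equation}\label{eq:Z}
Z\ge\sqrt{2(1-\eta)N}\,\frac{|\kappa|}{|W|_{\max}}\simeq\frac{|\kappa|\sqrt N}{40} ,
\end{equation}
where the number refers to the first row of Tab.~\ref{tab:eta}, with $|W|_{\max}\le a_\phi/g+B\simeq54$.

LHCb has reconstructed $43512\pm220$ decays $D^+\to\pi^+\phi(\to\mu^+\mu^-)$ \cite{LHCbphi}. For a sample of this size Eq.~\eqref{eq:Z} gives $Z\ge2$ for $|\kappa|\gtrsim0.4$, whatever the strong phases. This is a factor of two below the branching ratio limit $|C_9|\lesssim0.85$ that follows from \cite{GHS}. With $10^7$ events the reach is $|\kappa|\simeq0.025$. The benchmark $C_9=0.1\,e^{i\pi/4}$ of \cite{BGHT} yields $Z\ge3$ with $3\times10^6$ events. These are statistical projections, and a search that leaves the shape of $\im W$ free pays a trials factor in addition.

A constant relative asymmetry $A_0$ on a Lorentzian peak mimics $\hat\kappa\simeq|A_0||W|_{\max}/2\simeq27|A_0|$. Production and detection asymmetries, as well as CP violation in $D^+\to\phi\pi^+$ itself, must therefore be known to $10^{-3}$ in order to reach $|\kappa|\sim0.03$. The hadronic asymmetry is accessible in $\phi\to K^+K^-$ decays \cite{LHCbCP}.

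\subsection{Lepton universality and angular observables}\label{sec:even}

The CP-odd parts of $A_{\rm FB}$ and $F_H$ determine $|\im C_S|$ and $|\im C_T|$ directly through Eq.~\eqref{eq:main}. For the CP-even tests the same equation is an exact constraint on the Wilson coefficients, which now also appear in the offsets. If the offsets are not subtracted, the triangle inequality in $L^2(I)$ shows that $\hat x_i$ changes by at most
\begin{equation}
\sqrt{4L/\cS}\ \max_I|q_i| .
\end{equation}
The prefactor is below $0.18$ in the first two rows of Tab.~\ref{tab:eta}. Because $q_i$ is quadratic in NP, it becomes irrelevant as the limits improve.

For $J_{S,T}$ the window $L=0.1\,\text{GeV}^2$ is preferable since it excludes the $\eta'$. QED corrections have to be removed from the data. They generate percent-level forward-backward asymmetries in the analogous kaon decays \cite{KS}, and they differ between electrons and muons. The present $5\%$ uncertainty on the muon-to-electron ratio at the $\phi$ \cite{LHCbphi} also limits the sensitivity to $\Delta_9$.

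\subsection{Finite resolution}\label{sec:resol}

Let the data be convoluted in $s$ with a real, non-negative resolution function of unit area and finite range. We neglect the variation of the kinematic factors over this range. Since $n_i$ is linear in $W$, smearing replaces $W$ by its convolution $W_\sigma$. The latter obeys (A) if $W$ does on the correspondingly widened domain. Eq.~\eqref{eq:SR} therefore holds with $\cS$ replaced by $\cS_\sigma=\int_I|W_\sigma|^2\dd s$, which does not depend on the overall strong phase. By the Cauchy--Schwarz inequality $|W_\sigma|^2$ is at most the smeared spectrum. The lower bound in Eq.~\eqref{eq:main} thus applies to smeared data as it stands.

The upper bound needs one more input, the ratio $\zeta=\cS_\sigma/\cS$. Causality alone does not bound it from below: multiplying $W$ by $e^{it_0s}$ with large $t_0$ preserves (A) and the spectrum, but washes out the interference. Such a factor describes a long delay between the weak decay and the emission of the leptons.

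It is enough to know the mean delay. Write the peak as $\int_0^\infty\dd t\,e^{iut}w(t)$ with arbitrary square-integrable $w$, and let $\langle\cdots\rangle$ be the average with weight $|w|^2$. The mean proper delay is $\tau=2m_\phi\langle t\rangle$. For a Gaussian mass resolution $\sigma$, Parseval's theorem on the full line and the inequality $1-e^{-v^2}\le0.64\,v$ for $v\ge0$ give
\begin{equation}\label{eq:zeta}
\zeta=\bigl\langle e^{-(2m_\phi\sigma t)^2}\bigr\rangle\ge1-0.64\,\sigma\tau .
\end{equation}
For $\tau=1/\Gamma_\phi$ and $\sigma=2\ (4)$ MeV this is $\zeta\ge0.69\ (0.39)$, for any line shape. An exponential decay law gives
\begin{equation}
\zeta=\sqrt\pi\,\xi e^{\xi^2}\operatorname{erfc}\xi=0.77\ (0.56),\qquad\xi=\Gamma_\phi/2\sigma .
\end{equation}
The smooth remainder $B$ and the contour term are then to be compared with $\zeta\cS$ instead of $\cS$. Using the exponential value of $\zeta$, we estimate that the range in the first row of Tab.~\ref{tab:eta} widens to about $\pm20\%$ at $\sigma=4$ MeV. The reach \eqref{eq:Z} changes little, because smearing lowers the height of a Lorentzian peak by a factor $\zeta(\xi/\sqrt2)<\zeta(\xi)$.

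\section{New Physics models}\label{sec:models}

The sum rules translate into couplings with the matching conditions of \cite{BGHT}.

\emph{Leptoquarks.} A scalar leptoquark of mass $M_S$ that couples to right-handed up-type quarks gives $|\kappa|\simeq13\,|\im(\lambda^{c\mu}\lambda^{u\mu*})|\,(\text{TeV}/M_S)^2$. The reach $|\kappa|\simeq0.4\ (0.025)$ corresponds to $|\im(\lambda^{c\mu}\lambda^{u\mu*})|\simeq0.03\ (0.002)$ at $M_S=1$ TeV. Unlike $D^0$--$\bar D^0$ mixing, this probes one lepton flavor and cannot be evaded by cancellations between flavors.

\emph{Supersymmetry.} Squark mixing induces dipole operators, for which $\kappa=\gamma\im(C_7+C_7')$. By Eq.~\eqref{eq:Z}, about $1.6\times10^5$ events suffice to probe $|\kappa|=0.2$, the size of the present limits on $|C_7^{(\prime)}|$ \cite{GHS}.

\emph{Flavorful $Z'$-models.} Generation-dependent lepton charges induce $\Delta_9$, and complex quark couplings induce $\kappa$. The sum rules for $N_U$ and $N_{\rm CP}$ measure the two separately.

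\section{Conclusions}\label{sec:concl}

We derived sum rules for the null tests in $D\to\pi\ell^+\ell^-$ and $D_s\to K\ell^+\ell^-$ decays that are linear in NP. They bound the six couplings in Eq.~\eqref{eq:x} from both sides for arbitrary strong phases, without a model or a calculation of the long-distance amplitude. The remaining long-distance uncertainty is controlled by the measured spectrum and the contour bound $M$. It is below $5\%$ for $D^+\to\pi^+\ell^+\ell^-$ amplitudes of the expected size and grows slowly with $M$, see Tab.~\ref{tab:eta}. A null result for the CP-asymmetry around the $\phi$ thereby becomes a limit on $\im(C_9+\gamma C_7)$, and existing samples are large enough to improve on the branching ratio constraint.

The method has three limitations. The bound $M$ is assumed, not measured. At finite resolution, upper limits need the mean delay of the peak as further input. Finally, a real and lepton-universal shift of $C_9$ or $C_7$ is absorbed in $W$ and is invisible to all null tests, while $C_{10}$, $C_P$ and $C_{T5}$ do not interfere with $W$ and enter only through the offsets.

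\appendix

\section{Analyticity}\label{app:an}

The $D\to P\gamma^*$ amplitude is a three-point function, since the weak vertex carries no external momentum. In any local theory each Feynman graph contributes a parameter integral with denominator \cite{Nakanishi}
\begin{equation}
\sum_j\alpha_jm_j^2-z_q\,s-z_D\,m_D^2-z_P\,m_P^2-i0 .
\end{equation}
The coefficients $z_{q,D,P}$ are non-negative. Each is, up to a positive factor, a sum of products of the parameters $\alpha_j$ over the cuts that separate one external leg from the other two. For $\im s>0$ the denominator has a negative imaginary part, so each graph is analytic there, also when the $D$ can decay into the internal particles. In agreement with this, anomalous thresholds lie on the real axis or below it \cite{MHK}.

Passing to $W$ involves a division by $f_+$. We take $f_+$ to have no zeros in $\Omega$, as is the case for its usual pole-dominated parametrizations. This argument is perturbative. Beyond perturbation theory (A) is an assumption, whose analyticity part is shared by the Breit--Wigner and dispersive descriptions \cite{BGHT,BBM,BKM,Juttner}.

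\section{The weighted sum rule}\label{app:K}

We regard $W$ as a function of $u$. The only pole of $K(u)$ in $\Omega$ is at $u=iy$, with residue $1/(2\pi i)$. Hence $\oint_{\partial\Omega}KF\,\dd u=F(iy)$ for every bounded analytic $F$. On $I$ and on $\mathcal C$, where $u=Le^{i\varphi}$, one finds respectively
\begin{equation}
K\dd u=\frac y\pi\frac{(L^2-y^2)(L^2-u^2)}{(u^2+y^2)(L^4+u^2y^2)}\,\dd u,\qquad
K\dd u=\frac{2yL(L^2-y^2)\sin\varphi}{\pi|u^2+y^2|^2}\,\dd\varphi .
\end{equation}
Both are non-negative. Thus $K\dd u$ is the harmonic measure of $\partial\Omega$ seen from $iy$, with total mass one and mass $\epsilon$ on $\mathcal C$. Choosing $F=W^2$ gives
\begin{equation}\label{eq:W2}
\int_IKW^2\dd u=W(iy)^2-\int_{\mathcal C}KW^2\dd u .
\end{equation}
The last term is at most $\epsilon M^2$ in modulus. Since $\ln|W|$ is subharmonic and bounded above \cite{Duren},
\begin{equation}
\ln|W(iy)|^2\le\oint_{\partial\Omega}K\ln|W|^2\,\dd u\le\ln G .
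\end{equation}
Therefore $|\int_IKW^2\dd u|\le G+\epsilon M^2$, and
\begin{equation}
\int_IKn_in_j\,\dd u=\frac{x_ix_j}2\Bigl(\cS_K\mp\re\int_IKW^2\dd u\Bigr)
\end{equation}
proves Eq.~\eqref{eq:weighted}. For $L\to\infty$, $K$ is the Poisson kernel and $\cS_K-|W(iy)|^2$ is the ``defect term'' of \cite{Juttner}. The identity above then says that this term equals twice the variance of $\im W$, so that it sets the size of the null tests.

For the optimality, let $U$ be the harmonic function with boundary values $\ln|W|$ on $I$ and $\ln M$ on $\mathcal C$, and let $\tilde U$ be its harmonic conjugate. The outer function $W_\delta=\exp(U+i\tilde U+i\delta)$ obeys (A), has the same modulus as $W$ on $I$, and satisfies $|W_\delta(iy)|^2=G$. By Eq.~\eqref{eq:W2}, $|\int_IKW_\delta^2\dd u|\ge G-\epsilon M^2$. Varying $\delta$ rotates this integral through all phases. Its real part therefore takes every value of modulus up to $G-\epsilon M^2$.

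\section{Numerical bounds}\label{app:num}

Let $p=a_\phi/|u+ig|$. Eq.~\eqref{eq:class} implies $|W|^2\ge p^2-2Bp$, and hence
\begin{equation}
\cS\ge\frac{2a_\phi^2}g\arctan\frac Lg-4a_\phi B\operatorname{arsinh}\frac Lg .
\end{equation}
In the weighted case, $K$ is a difference of two Poisson kernels and is negative outside $I$. We may thus extend the integral of $Kp^2$ to the full line, and bound $K$ by its first term in the integral of $Kp$. For $y>g$,
\begin{equation}
\cS_K\ge\frac{a_\phi^2}g\Bigl[\frac1{y+g}-\frac1{L^2/y+g}\Bigr]-\frac{4a_\phi B}\pi\,\frac{\operatorname{arcosh}(y/g)}{\sqrt{y^2-g^2}} .
\end{equation}
To bound $G$, note that $\ln p$ is harmonic in $\Omega$. Furthermore $\ln|W|\le\ln p+B(|u|+g)/a_\phi$ on $I$, and $\ln M\le\ln p+\ln[M(L+g)/a_\phi]$ on $\mathcal C$. It follows that
\begin{equation}
G\le\frac{a_\phi^2}{(y+g)^2}\Bigl[\frac{M(L+g)}{a_\phi}\Bigr]^{2\epsilon}\exp\Bigl\{\frac{2B}{a_\phi}\Bigl[g+\frac y\pi\ln\Bigl(1+\frac{L^2}{y^2}\Bigr)\Bigr]\Bigr\} .
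\end{equation}
This gives $G\le201$ and $G\le457$ for the third and fourth rows of Tab.~\ref{tab:eta}.

Finally, we check that the model of \cite{BGHT} belongs to the classes of Tab.~\ref{tab:eta}. Its $\phi$ term is at most $a_\phi/L$ on $\mathcal C$. With $s_\rho=(0.601-0.116\,i)\,\text{GeV}^2$ and $s_\omega=(0.613-0.007\,i)\,\text{GeV}^2$, its $\rho,\omega$ term obeys
\begin{equation}
a_\rho\Bigl|\frac1{s-s_\rho}-\frac1{3(s-s_\omega)}\Bigr|\le\frac{a_\rho}{|s-s_\rho|}\Bigl(\frac23+\frac{|s_\rho-s_\omega|}{3|s-s_\omega|}\Bigr).
\end{equation}
On the closed half-disc the right-hand side is largest at $s=m_\phi^2-L$. For $D^+\to\pi^+$, with $a_\rho=0.18\,\text{GeV}^2$, it is below $0.72$ for $L=0.25\,\text{GeV}^2$ and below $0.40$ for $L=0.1\,\text{GeV}^2$. For $D^0\to\pi^0$ and $D_s\to K$, with $a_\rho=0.86$ and $0.48\,\text{GeV}^2$, it is below $1.9$ and $0.95$ in the respective windows. All of these values are smaller than $B$.

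\end{document}
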